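\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\MSE}{\mathsf{MSE}}
\newcommand{\N}{\mathsf{N}}

\title{\bf Asymptotic Linearity of the Generalized Oaxaca-Blinder Estimator, by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Basse showed that imputing missing outcomes with a nonlinear regression gives an asymptotically linear estimate of the average treatment effect under complete randomization, even when the regression is misspecified. Their proof imports a concentration inequality for sampling without replacement and Dudley's theorem. We give a short, self-contained proof under the same hypotheses. When treatment is assigned by sorting independent uniform random numbers, the centered assignment vector is an exact multiple of the conditional mean of those numbers. Given this identity, the theorem follows from Jensen's inequality, Markov's inequality and one telescoping sum.
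\end{abstract}

\section{Introduction}

\subsection{Motivation}

This paper concerns the reason why nonlinear covariate adjustment works in a completely randomized experiment. Our starting point is \citet{gb}, who extended the least-squares analysis of \citet{lin} to the following estimator of the sample average treatment effect $\tau$. A regression $\hat\mu_t$ is fitted in each arm $t\in\{0,1\}$, and its predictions stand in for the outcomes that were not observed:
\begin{equation}\label{estimator}
\hat\tau=\frac1n\sum_{i=1}^n(\hat y_{1i}-\hat y_{0i}),\qquad
\hat y_{ti}=\begin{cases}y_{ti}&Z_i=t,\\ \hat\mu_t(\mathbf x_i)&Z_i\ne t.\end{cases}
\end{equation}
Their main theorem says that estimating the regressions has no first-order cost.

\begin{theorem}\label{informal}
\textup{\textbf{(Guo and Basse's result, informal)}}\\
Suppose that each fit matches the mean outcome in its own arm, settles near a nonrandom function, and usually lies in a class of small entropy. Then, up to $o_p(n^{-1/2})$, the error $\hat\tau-\tau$ is a difference between two sample means of fixed, centered residuals.
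\end{theorem}

The difficulty is that each fit is averaged over the same assignments that produced it, and these assignments are dependent. One would like a proof with three features.
\begin{enumerate}
\item \textit{Full generality}.\\ It adds no boundedness, smoothness or rate assumption, and leaves the estimator unchanged.
\item \textit{No special theory for the design}.\\ It does not rest on concentration results for dependent variables.
\item \textit{No imported process theory}.\\ Every step can be checked on the page.
\end{enumerate}

The original proof has feature 1. It quotes an exponential inequality from \citet{wd}, passes it to Dudley's theorem for separable sub-Gaussian processes, and uses a finite-population law of large numbers to center the residuals. The exponential inequality must be in terms of a Euclidean norm, so the classical bounds of \citet{hoeffding} and \citet{serfling}, which involve the range, do not replace it. Suitable bounds can be obtained from functional inequalities \citep{bobkov} or by averaging a martingale bound over permutations \citep{barber}; see \citet{lk} for a recent sharpening. Each of these is a separate theorem about dependent variables. Among later treatments of the estimator, \citet{cf} make the negligibility of the remainder an assumption, and verify it through a published entropy bound or through cross-fitting. \citet{lu} and \citet{kakehi} avoid entropy conditions by cross-fitting, which changes the estimator.

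We give a proof with all three features. It rests on Lemma~\ref{sorting}, an exact formula that writes the sampling error of a mean as a conditional expectation of a sum of independent variables. That formula takes the place of both the concentration inequality and the law of large numbers.

The tools are old. Representing samples and ranks by independent uniforms is due to H\'ajek \citep{hajek,hs}, and comparing sampling schemes by conditional Jensen goes back to \citet{hoeffding}; \citet{tzb} make related comparisons with Rademacher averages. Our telescoping sum is the chaining argument of Kolmogorov and \citet{dudley}. We do not eliminate that step, but only a few lines of it are needed, and we write them out. The decomposition (\ref{decomposition}) and the idea of recentering are in \citet{gb}. What we add is the use of Lemma~\ref{sorting} as the only fact about the design. We have not seen it used this way, although so elementary a formula may well be folklore.

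\subsection{The potential outcomes model}

For each $n$ there are $n$ units, with nonrandom potential outcomes $y_{1i},y_{0i}\in\R$ and covariates $\mathbf x_i\in\R^d$. The estimand is $\tau=\frac1n\sum_i(y_{1i}-y_{0i})$. The treated set $\{i:Z_i=1\}$ is uniform among the subsets of size $n_1$. We put $n_0=n-n_1$ and assume that $p=n_1/n$ stays bounded away from $0$ and $1$. All of these objects may change with $n$, and we usually omit that index.

We identify a function $f$ with the vector $(f(\mathbf x_i))_{i\le n}\in\R^n$. For $u,v\in\R^n$, we write $\bar u=\frac1n\sum_iu_i$, $\|u\|_n^2=\frac1n\sum_iu_i^2$ and $\langle u,v\rangle=\sum_iu_iv_i$.

\section{Two identities}

The arms can be handled one at a time. Fix $t$, and let $S=\{i:Z_i=t\}$ and $m=n_t$. The sampling error of a vector $u$ is
\[
D(u)=\frac1m\sum_{i\in S}u_i-\bar u=\frac1m\sum_{i=1}^n\Big(\mathbf 1\{i\in S\}-\frac mn\Big)u_i .
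\]

\subsection{Prediction unbiasedness}

\begin{definition}
\textup{\textbf{(Prediction unbiasedness)}}\\
The fit $\hat\mu_t$ is \underline{prediction unbiased} if $\sum_{i\in S}\hat\mu_t(\mathbf x_i)=\sum_{i\in S}y_{ti}$ almost surely.
\end{definition}

For such a fit, $\sum_i\hat y_{ti}=\sum_i\hat\mu_t(\mathbf x_i)$, and $y_t-\hat\mu_t$ has mean zero on $S$. Hence, for any function $\mu_t^*$,
\begin{equation}\label{decomposition}
\frac1n\sum_{i=1}^n(\hat y_{ti}-y_{ti})=D(y_t-\hat\mu_t)=D(y_t-\mu_t^*)-D(\hat\mu_t-\mu_t^*).
\end{equation}
The first term on the right is the promised sample mean of fixed residuals. The task is to show that the second is negligible.

\subsection{Randomization by sorting}

A familiar way to draw $S$ is to give each unit a random number and sort the list. Knowing $S$ then shifts the mean of each number by an amount that can be computed exactly.

\begin{lemma}\label{sorting}
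\textup{\textbf{(Sorting identity)}}\\
Let $V_1,\dots,V_n$ be independent and uniform on $[-1,1]$, and let $S$ index the $m$ largest. Then $S$ is uniform among the subsets of size $m$, and for every $u\in\R^n$,
\begin{equation}\label{identity}
D(u)=\frac{n+1}{nm}\,\E\big[\langle V,u\rangle\mid S\big].
\end{equation}
\end{lemma}

\begin{proof}
The ranks form a uniform permutation, independent of the sorted values. The $j$th smallest value has mean $-1+2j/(n+1)$, since the $n+1$ gaps are exchangeable. Averaging over the top $m$ ranks gives $(n-m)/(n+1)$, and averaging over the others gives $-m/(n+1)$. Thus $\E[V_i\mid S]=\frac n{n+1}(\mathbf 1\{i\in S\}-m/n)$. Multiply by $u_i$ and sum.
\end{proof}

The identity holds for all $u$ at once. By Jensen's inequality, any expected maximum of sampling errors is therefore controlled by the corresponding maximum for independent variables.

\section{Theoretical results}

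The statements below cover Theorems 2--4 and Corollary 1 of \citet{gb}, in the numbering of the April 2020 arXiv version. The proofs are in the Appendix.

\subsection{Asymptotic linearity}

The two remaining hypotheses are those of the original paper.

\begin{definition}
\textup{\textbf{(Stability)}}\\
The fits $\hat\mu_t$ are \underline{stable}, with \underline{target} $\mu_t^*$, if the functions $\mu_t^*=\mu_{t,n}^*$ are nonrandom and $\|\hat\mu_t-\mu_t^*\|_n\xrightarrow{p}0$. Given a target, we write $\epsilon_t^*=y_t-\mu_t^*$ and $\MSE(t)=\|\epsilon_t^*\|_n^2$.
\end{definition}

\begin{definition}
\textup{\textbf{(Typically simple realizations)}}\\
The fits $\hat\mu_t$ have \underline{typically simple realizations} if there are nonrandom classes $\mathcal F_n$ with $\P(\hat\mu_t\in\mathcal F_n)\to1$ and
\begin{equation}\label{entropy}
\int_0^1\sup_n\sqrt{\log\N_n(s)}\,ds<\infty ,
\end{equation}
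where $\N_n(s)$ is the least number of $\|\cdot\|_n$-balls of radius $s$ that cover $\mathcal F_n$.
\end{definition}

\begin{theorem}\label{main}
\textup{\textbf{(Asymptotically linear expansion)}}\\
Fix $t\in\{0,1\}$. Let $\hat\mu_t$ be prediction unbiased and stable, with target $\mu_t^*$, and put $b_n=\frac1n\sum_i\epsilon_{ti}^*$.
\begin{enumerate}
\item[(a)] If $\hat\mu_t$ has typically simple realizations, then
\begin{equation}\label{expansion}
\frac1n\sum_{i=1}^n(\hat y_{ti}-y_{ti})=\frac1{n_t}\sum_{Z_i=t}(\epsilon_{ti}^*-b_n)+o_p(n^{-1/2}).
\end{equation}
\item[(b)] If $\MSE(t)=o(n)$, then $b_n\to0$. Consequently $\mu_t^*+b_n$ is also a target, its mean squared error is $o(n)$, and its residuals $\epsilon_{ti}^*-b_n$ sum to zero.
\end{enumerate}
\end{theorem}

With the target supplied by (b), the expansion (\ref{expansion}) is Theorem 3 of \citet{gb}. The original proof also selects a centered target. Some such choice is needed, since (a) shows that $b_n$ can be dropped only when it is $o(n^{-1/2})$.

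Part (b) alone gives consistency, which is their Theorem 2. Indeed, the left side of (\ref{expansion}) equals the mean of $\hat\mu_t-\mu_t^*$ minus $b_n$, so it is at most $\|\hat\mu_t-\mu_t^*\|_n+|b_n|$ in absolute value.

\subsection{Asymptotic normality and confidence intervals}

The same random numbers $V_i$ also give the limit law, through the coupling of \citet{hajek}.

\begin{corollary}\label{clt}
\textup{\textbf{(Asymptotic normality)}}\\
Let both fits satisfy the hypotheses of Theorem~\ref{main}(a). Suppose that, for $t\in\{0,1\}$, $\MSE(t)$ is bounded away from zero and $\max_i(\epsilon_{ti}^*)^2=o(n)$. Suppose also that $\rho=\langle\epsilon_1^*,\epsilon_0^*\rangle/(n\|\epsilon_1^*\|_n\|\epsilon_0^*\|_n)$ is bounded away from $-1$. Then $\sqrt n(\hat\tau-\tau)/\sigma_n\xrightarrow{d}\mathcal N(0,1)$, where\footnote{The April 2020 version prints a factor of $2$ on the last term. This is a misprint, as it can make the variance negative.}
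\[
\sigma_n^2=\frac{\MSE(1)}{p}+\frac{\MSE(0)}{1-p}-\|\epsilon_1^*-\epsilon_0^*\|_n^2 .
\]
\end{corollary}

Dropping the last term leaves a quantity that can be estimated from the data. Let $\widehat\MSE(t)=\frac1{n_t-1}\sum_{Z_i=t}[y_{ti}-\hat\mu_t(\mathbf x_i)]^2$.

\begin{corollary}\label{ci}
\textup{\textbf{(Confidence intervals)}}\\
In the setting of Corollary~\ref{clt}, suppose that $\frac1n\sum_i(\epsilon_{ti}^*)^4=o(n)$ for $t\in\{0,1\}$. Then the interval
\[
\hat\tau\pm z_{1-\alpha/2}\sqrt{\widehat\MSE(1)/n_1+\widehat\MSE(0)/n_0}
\]
has asymptotic coverage at least $1-\alpha$. The coverage tends to $1-\alpha$ if $\|\epsilon_1^*-\epsilon_0^*\|_n\to0$, as happens when treatment has no effect and the two fits share a target.
\end{corollary}

\subsection{Extensions}

The proof of Theorem~\ref{main} uses the law of the assignments only through Lemma~\ref{maximal} below. If a design with the same group sizes gives each assignment at most $L$ times its probability under complete randomization, that lemma holds with an extra factor of $L$. Theorem~\ref{main} therefore remains true under rerandomization whenever the acceptance probability is bounded away from zero.

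\section{Conclusion}

The dependence among the assignments in a completely randomized experiment can be removed by a single conditional expectation. After that, the asymptotic linearity of the generalized Oaxaca-Blinder estimator needs only elementary facts about independent uniform variables. The price is a constant: Lemma~\ref{sorting} yields the sub-Gaussian variance factor $(1+1/n)^2/3$ for the centered assignment vector, whereas \citet{barber} obtains $1/4+o(1)$. This makes no difference to any of the limits above.

\section{Appendix}

\subsection{Proofs}

\subsubsection{A bound for finitely many vectors}

\begin{lemma}\label{maximal}
If $\mathcal U\subset\R^n$ has at most $K$ elements, each with $\|u\|_n\le r$, then
\[
\E\max_{u\in\mathcal U}|D(u)|\le\frac{2r}m\sqrt{n\log(2K)} .
\]
\end{lemma}

\begin{proof}
We may take $r>0$ and generate $S$ as in Lemma~\ref{sorting}. Put $M=\max_{u\in\mathcal U}|\langle V,u\rangle|$. By (\ref{identity}), the left side is at most $(2/m)\,\E M$. We bound $\E M$ in the usual way \citep[Section 2.5]{blm}. Comparing power series gives $\E e^{xV_i}=\sinh(x)/x\le e^{x^2/6}$. So for $\lambda>0$, by Jensen's inequality and independence,
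\[
e^{\lambda\E M}\le\E e^{\lambda M}\le\sum_{u\in\mathcal U}\E\big[e^{\lambda\langle V,u\rangle}+e^{-\lambda\langle V,u\rangle}\big]\le2K\,e^{\lambda^2nr^2/6}.
\]
Taking $\lambda^2=6\log(2K)/(nr^2)$ gives $\E M\le r\sqrt{\tfrac23n\log(2K)}$.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}

\begin{proof}
We drop the index $t$ and recall that $n/m$ is bounded.

(a) By (\ref{decomposition}), it is enough to show that $\sqrt n\,D(\hat\mu-\mu^*)\xrightarrow{p}0$. Fix $\delta\in(0,1)$. The event $A=\{\hat\mu\in\mathcal F_n,\ \|\hat\mu-\mu^*\|_n\le\delta\}$ has probability tending to one.

Let $s_k=2^{-k}\delta$ and $C_0=\{\mu^*\}$. For $k\ge1$, let $C_k$ be the set of centers of a smallest $s_k$-cover of $\mathcal F_n$. On $A$, choose $f_k\in C_k$ within $s_k$ of $\hat\mu$ for each $k\ge0$. Then $\hat\mu-\mu^*=\sum_{k\ge1}(f_k-f_{k-1})$ in $\R^n$. The $k$th term lies in the nonrandom set
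\[
\mathcal U_k=\{f-g:\ f\in C_k,\ g\in C_{k-1},\ \|f-g\|_n\le3s_k\},
\]
which has at most $\N_n(s_k)^2$ elements. Since $D$ is linear, Lemma~\ref{maximal} gives
\[
\E\big[\sqrt n\,|D(\hat\mu-\mu^*)|\,\mathbf 1_A\big]
\le\frac{6n}m\sum_{k\ge1}s_k\sqrt{2\log(2\N_n(s_k))}
\le\frac{17n}m\int_0^\delta\sqrt{\log(2\N_n(s))}\,ds .
\]
The last step uses $s_k=2(s_k-s_{k+1})$ and the monotonicity of $\N_n$. By (\ref{entropy}), the right side tends to zero with $\delta$, uniformly in $n$. Apply Markov's inequality on $A$, let $n\to\infty$, and then let $\delta\to0$.

(b) By prediction unbiasedness, $\epsilon^*$ and $\hat\mu-\mu^*$ have the same mean on $S$. Therefore
\[
|b_n|=\Big|\frac1m\sum_{i\in S}\epsilon_i^*-D(\epsilon^*)\Big|\le\sqrt{n/m}\;\|\hat\mu-\mu^*\|_n+|D(\epsilon^*)| .
\]
The first term is $o_p(1)$ by stability. The second is $O_p(\sqrt{\MSE/n})=o_p(1)$ by Lemma~\ref{maximal} with $K=1$. As $b_n$ is nonrandom, $b_n\to0$. The shifted target has mean squared error $\MSE-b_n^2=o(n)$.
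\end{proof}

\subsubsection{Proof of Corollary \ref{clt}}

\begin{proof}
Put $a=\epsilon_1^*/p+\epsilon_0^*/(1-p)$. Theorem~\ref{main}(a), applied to both arms, gives
\[
\sqrt n(\hat\tau-\tau)=n^{-1/2}\sum_i(Z_i-p)a_i+o_p(1).
\]
Expanding the square shows that
\[
\sigma_n^2=p(1-p)\|a\|_n^2\ge\min(1,1+\rho)\Big[\tfrac{1-p}p\MSE(1)+\tfrac p{1-p}\MSE(0)\Big],
\]
so $\sigma_n$ is bounded away from zero. Since $\MSE(t)\le\max_i(\epsilon_{ti}^*)^2=o(n)$, Theorem~\ref{main}(b) gives $\bar a\to0$. Subtracting $\bar a$ from $a$ leaves the sum above unchanged, preserves $\max_ia_i^2=o(n)$, and changes $\|a\|_n$ by a factor $1+o(1)$. We may thus assume that $\bar a=0$.

Generate the treated set as in Lemma~\ref{sorting}. The variables $B_i=\mathbf 1\{V_i>1-2p\}$ are independent Bernoulli$(p)$. The sets $\{i:Z_i=1\}$ and $\{i:B_i=1\}$ are nested, so the exchangeable variables $W_i=Z_i-B_i$ satisfy $W_1W_2\ge0$ and $\E W_1^2=\frac1n\E|n_1-\sum_iB_i|\le n^{-1/2}$. Because $\bar a=0$,
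\[
\E\Big(n^{-1/2}\sum_iW_ia_i\Big)^2=(\E W_1^2-\E W_1W_2)\,\|a\|_n^2=o(\sigma_n^2).
\]
We may therefore replace $Z_i$ by $B_i$. The sum $n^{-1/2}\sum_i(B_i-p)a_i$ has variance $\sigma_n^2$, and its terms are independent, centered and uniformly $o(\sigma_n)$. Lindeberg's central limit theorem completes the proof.
\end{proof}

\subsubsection{Proof of Corollary \ref{ci}}

\begin{proof}
Fix an arm $t$. The root mean squares of $y_t-\hat\mu_t$ and $\epsilon_t^*$ on $S$ differ by at most $\sqrt{n/m}\,\|\hat\mu_t-\mu_t^*\|_n=o_p(1)$. The mean square of $\epsilon_t^*$ on $S$ is $\MSE(t)+D(u)$, where $u_i=(\epsilon_{ti}^*)^2$. Since $\|u\|_n^2=o(n)$, Lemma~\ref{maximal} with $K=1$ gives $D(u)=o_p(1)$. As $\MSE(t)$ is bounded away from zero, it follows that $\widehat\MSE(t)/\MSE(t)\xrightarrow{p}1$. Hence
\[
n\big[\widehat\MSE(1)/n_1+\widehat\MSE(0)/n_0\big]=(1+o_p(1))\big(\sigma_n^2+\|\epsilon_1^*-\epsilon_0^*\|_n^2\big),
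\]
and both claims follow from Corollary~\ref{clt} and Slutsky's theorem.
\end{proof}

\end{document}
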